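\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\ba}{{\bar\alpha}}
\newcommand{\bb}{{\bar\beta}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the CR Liouville theorem]{A short proof of the Liouville theorem for the CR Yamabe equation in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof that every positive solution of the CR Yamabe equation in $\Hn$ is a Jerison--Lee bubble. Nothing is assumed at infinity, so the result contains the Liouville-type theorems of Flynn and V\'etois. The proof tests the original identity of Jerison and Lee against a cutoff function built from the solution.
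\end{abstract}

\maketitle

\section{Introduction and main results}\label{Sec1}

This paper concerns the positive solutions of
\begin{equation}\label{Eq}
4\Delta_bu=n^2u^{\frac{n+2}{n}}\quad\text{in }\Hn,
\end{equation}
the CR Yamabe equation on the Heisenberg group $\Hn=\C^n\times\R$ (Section~\ref{Sec2} fixes the notation). Solutions are taken to be smooth, as classical solutions are by subelliptic regularity. The equation is solved by the \emph{bubbles}
\begin{equation}\label{Bubble}
u(z,t)=\frac{\big(4\Imag\lambda-|\mu|^2\big)^{n/2}}{\big|t+i|z|^2+\mu\cdot z+\lambda\big|^n},
\end{equation}
where $\mu\in\C^n$, $\lambda\in\C$, $|\mu|^2<4\Imag\lambda$ and $\mu\cdot z=\sum\mu_\alpha z_\alpha$. Jerison and Lee~\cite{JL} proved, by a divergence identity in the spirit of Obata~\cite{Ob}, that there are no other positive solutions in $L^{2+2/n}(\Hn)$. The Euclidean theorem of Caffarelli, Gidas and Spruck~\cite{CGS} needs no such assumption, but its proof uses reflections that $\Hn$ lacks. Catino, Li, Monticelli and Roncoroni~\cite{CLMR} removed the assumption for $n=1$ and replaced it by a decay condition for $n\ge2$. For $n\ge2$, Flynn and V\'etois~\cite[Theorems~1.1 and~1.4]{FV} showed that a positive solution is a bubble if
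\begin{equation}\label{FV1}
u(z,t)\le C\big(|z|^2+|t|\big)^{-\frac{n-2}{2}}\quad\text{for all }(z,t)\ne(0,0),
\end{equation}
or if, for some $q\in\big(\frac{2n+1}{n},\frac{2n+2}{n}\big]$,
\begin{equation}\label{FV2}
\int_{B_R}u^q\le CR^2\quad\text{for all }R>1.
\end{equation}
In 2026, Jungang Li~\cite{Li} and, independently, Jiahuan Li, Yilu Liu and Xi-Nan Ma~\cite{LLM} proved that no condition is needed. A route to this statement by moving spheres had been proposed by Congwen Liu~\cite{Liu}.

\smallskip
We give one short argument for all of these classification results in $\Hn$.

\begin{theorem}\label{Th1}
For every $n\ge1$, each positive solution of \eqref{Eq} is a bubble \eqref{Bubble}. In particular, this is so when $n\ge2$ and \eqref{FV1} or \eqref{FV2} holds.
\end{theorem}

\begin{remark}
What is new in Theorem~\ref{Th1} is the proof. The argument of~\cite{FV} needs a weighted version of the Jerison--Lee identity with a new completion of squares, three auxiliary integral estimates, and an interpolation. We use the identity in its original form and one auxiliary estimate. The argument of~\cite{Li} goes through a Green representation, an isolation theorem for bubbles, a quantization of the Jerison--Lee defect, an iteration on growth exponents and a blow-up analysis. None of these appears here. We know~\cite{LLM} only from the account in~\cite{Li}, according to which it rests on excluding interactions and on a decomposition into packets at their natural scales.
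\end{remark}

The Jerison--Lee identity writes a nonnegative density $A_u$, defined in \eqref{JLid} below, as a divergence. This density vanishes identically only for bubbles, so Theorem~\ref{Th1} follows from a local estimate whose constant does not depend on the solution.

\begin{theorem}\label{Th2}
Let $n\ge1$ and $R>0$. If $u$ is a positive solution of the equation in \eqref{Eq} on a neighborhood of $\overline{B_{2R}}$, then
$$\int_{B_R}A_u\le C(n)\,R^{-2}.$$
\end{theorem}

Section~\ref{Sec2} contains the proofs of both theorems. If the identity is tested against a fixed cutoff function, as in~\cite{CLMR,FV,MO}, the error term is large wherever $u$ concentrates. The conditions \eqref{FV1} and \eqref{FV2} serve to control that error. We change the cutoff instead. At each point we fit a bubble to $u$, which turns $\mu$ and $\lambda$ into functions whose derivatives are controlled by $A_u$ (Lemma~\ref{Lem2}). Where $u$ or its logarithmic gradient is large, the fitted bubble is centered very close to the point, and we cut off in $\lambda$ rather than in the position. The error there is a small multiple of $A_u$ itself, and can be absorbed (Lemma~\ref{Lem3}). In the remaining region only $\partial_t\ln u$ has to be estimated (Lemma~\ref{Lem4}).

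Fitting a round metric to a conformal metric at each point is a classical device (see Epstein~\cite{Ep}), but we have not seen it used to build a cutoff function for this problem. Lemma~\ref{Lem4} adapts an integration by parts from~\cite{MO} and~\cite[Lemma~2.3]{FV}. The final absorption is the standard one of Giaquinta and Giusti~\cite{GG}. The only result we use without proof is the pointwise identity \eqref{JLid}.

\section{Proofs of Theorems~\ref{Th1} and~\ref{Th2}}\label{Sec2}

Our conventions are those of~\cite{JL,FV}. Let
$$Z_\alpha=\partial_{z_\alpha}+i\bar z_\alpha\partial_t,\qquad Z_\ba=\partial_{\bar z_\alpha}-iz_\alpha\partial_t,\qquad\text{so that}\quad[Z_\alpha,Z_\bb]=-2i\delta_{\alpha\beta}\partial_t.$$
For a function $v$ we write $v_\alpha=Z_\alpha v$, $v_{\alpha\bb}=Z_\bb Z_\alpha v$, $v_0=\partial_tv$, and so on. Repeated indices are summed, and $|\cdot|$ applied to a tensor is the Euclidean norm over all of its indices. For real $v$ we put $\Delta_bv=-\Real v_{\alpha\ba}$ and $\partial v=(v_\alpha)$. For complex $v$ we put $\nabla v=(v_\alpha,v_\ba)$. Integrals are taken with respect to Lebesgue measure, for which the fields $Z_\alpha$ and $Z_\ba$ are divergence free. We set
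$$\zeta:=-t+i|z|^2,\qquad B_r:=\{|\zeta|<r^2\},$$
so that $B_r$ is the Kor\'anyi ball of radius $r$. From now on, $C$ denotes constants that depend only on $n$.

Given a positive solution $u$, define
$$f:=\tfrac1n\ln u-\ln2,\qquad s:=|\partial f|^2+e^{2f},\qquad g:=s-if_0,\qquad w:=e^{2(n-1)f}.$$
Since $\Imag f_{\alpha\ba}=nf_0$, the equation becomes
\begin{equation}\label{Eqf}
f_{\alpha\ba}=-ng.
\end{equation}
We will often use that $|\partial f|^2<s\le|g|$ and $w\le s^{n-1}$. The tensors of Jerison and Lee are
\begin{gather*}
D_{\alpha\beta}:=f_{\alpha\beta}-2f_\alpha f_\beta,\qquad E_{\alpha\bb}:=f_{\alpha\bb}+g\delta_{\alpha\beta},\\
D_\alpha:=D_{\alpha\beta}f_\bb,\qquad E_\alpha:=E_{\alpha\bb}f_\beta,\qquad G_\alpha:=if_{0\alpha}+gf_\alpha.
\end{gather*}
The commutation rule gives $f_{\bb\alpha}=E_{\alpha\bb}-\bar g\delta_{\alpha\beta}$. Differentiating $s$ and using $2s-\bar g=g$, we find
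\begin{equation}\label{ds}
s_\alpha=D_\alpha+E_\alpha+gf_\alpha,
\end{equation}
and therefore
\begin{equation}\label{dg}
g_\alpha=D_\alpha+E_\alpha-G_\alpha+2gf_\alpha,\qquad g_\ba=\overline{D_\alpha+E_\alpha+G_\alpha}.
\end{equation}

We first record the Jerison--Lee identity and the bounds that we take from it.

\begin{lemma}\label{Lem1}
Let $J_\alpha:=g(D_\alpha+E_\alpha)-if_0(D_\alpha-3E_\alpha+3G_\alpha)$, and define $M\ge0$ by
\begin{align*}
M^2:={}&e^{2f}\big(|D_{\alpha\beta}|^2+|E_{\alpha\bb}|^2\big)+|D_{\alpha\beta}f_{\bar\gamma}+E_{\alpha\bar\gamma}f_\beta|^2\\
&+|G_\alpha|^2+|G_\alpha+D_\alpha|^2+|G_\alpha-E_\alpha|^2.
\end{align*}
Then
\begin{equation}\label{JLid}
\Real\,(wJ_\alpha)_\ba=wM^2=:A_u.
\end{equation}
Moreover, $|J_\alpha|\le C|g|M$ and
\begin{equation}\label{Mbound}
|D_\alpha|+|E_\alpha|+|G_\alpha|+\sqrt s\,\big(|D_{\alpha\beta}|+|E_{\alpha\bb}|\big)\le CM.
\end{equation}
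\end{lemma}

\begin{proof}
Formula \eqref{JLid} is \cite[Proposition~4.1]{JL}; it holds pointwise for every real solution of \eqref{Eqf}. The last three squares in $M^2$ give $|G_\alpha|\le M$ and $|D_\alpha|,|E_\alpha|\le2M$, hence the bound on $J_\alpha$. The first line of $M^2$ equals
$$s\big(|D_{\alpha\beta}|^2+|E_{\alpha\bb}|^2\big)+2\Real\big(D_\alpha\overline{E_\alpha}\big),$$
so $s\big(|D_{\alpha\beta}|^2+|E_{\alpha\bb}|^2\big)\le9M^2$.
\end{proof}

Next we fit a bubble to $u$ at each point. Define the \emph{functions} $\mu=(\mu_1,\dots,\mu_n)$ and $\lambda$ by
\begin{equation}\label{Param}
\mu_\alpha:=-2i\Big(\bar z_\alpha+\frac{f_\alpha}{g}\Big),\qquad\lambda:=\frac ig-t-i|z|^2-\mu\cdot z=\zeta+i\,\frac{1+2z_\alpha f_\alpha}{g}.
\end{equation}

\begin{lemma}\label{Lem2}
With these functions, $|\mu|^2<4\Imag\lambda$ and \eqref{Bubble} holds at every point. Furthermore,
\begin{equation}\label{dParam}
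|\nabla\mu|\le\frac{CM}{|g|\sqrt s},\qquad|\nabla\lambda|\le\Big(|z|+\frac1{\sqrt s}\Big)\frac{CM}{|g|\sqrt s}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Param}, the denominator in \eqref{Bubble} is $|g|^{-n}$, and
$$4\Imag\lambda-|\mu|^2=\frac{4(s-|\partial f|^2)}{|g|^2}=\frac{4e^{2f}}{|g|^2}>0.$$
So the right-hand side of \eqref{Bubble} is $2^ne^{nf}=u$.

Put $P_\beta:=g^{-2}(D_\beta+E_\beta-G_\beta)$ and $Q_\beta:=g^{-2}\,\overline{(D_\beta+E_\beta+G_\beta)}$. Then \eqref{dg} reads
$$Z_\beta(1/g)=-2f_\beta/g-P_\beta,\qquad Z_\bb(1/g)=-Q_\beta.$$
We also have $Z_\beta(t+i|z|^2)=2i\bar z_\beta$ and $Z_\bb(t+i|z|^2)=0$. Differentiating \eqref{Param} now gives
\begin{align*}
Z_\beta\mu_\alpha&=-2i\big(D_{\alpha\beta}/g-f_\alpha P_\beta\big),&Z_\beta\lambda&=-iP_\beta-z_\alpha Z_\beta\mu_\alpha,\\
Z_\bb\mu_\alpha&=-2i\big(E_{\alpha\bb}/g-f_\alpha Q_\beta\big),&Z_\bb\lambda&=-iQ_\beta-z_\alpha Z_\bb\mu_\alpha.
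\end{align*}
Since $|P_\beta|+|Q_\beta|\le CM/(|g|s)$ and $|\partial f|\le\sqrt s$, the bounds \eqref{dParam} follow from \eqref{Mbound}.
\end{proof}

In the next two lemmas, $u$ is a solution near $\overline{B_2}$, and $r$, $\delta$, $\kappa$ are any numbers such that
$$1\le r<r+2\delta\le2,\qquad\kappa\ge100\,\delta^{-2}.$$
We write
$$F(r):=\int_{B_r}wM^2,\qquad\Omega:=B_{r+\delta}\cap\{s\le2\kappa\}.$$
The following is the main step. Its point is that the factor $|g|$ in the bound for $J_\alpha$ cancels against the factor $1/|g|$ in \eqref{dParam}.

\begin{lemma}\label{Lem3}
We have
$$F(r)\le\frac{C}{\delta\sqrt\kappa}\bigg(F(r+\delta)+\kappa\int_\Omega w|g|^2\bigg).$$
\end{lemma}

\begin{proof}
Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$, and set
$$\xi:=\zeta+\chi(s/\kappa)\,(\lambda-\zeta).$$
On $B_2\cap\{s\ge\kappa\}$ we have $|z|\le2$ and $s\ge1$, so \eqref{Param} gives
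\begin{equation}\label{Close}
|\lambda-\zeta|\le\frac{5\sqrt s}{|g|}\le\frac5{\sqrt\kappa}\le\frac\delta2.
\end{equation}
Hence $|\xi-\zeta|\le\delta/2$ throughout $B_2$. Next,
$$\nabla\xi=\chi\nabla\lambda+(1-\chi)\nabla\zeta+\kappa^{-1}\chi'\,(\lambda-\zeta)\nabla s.$$
We estimate the three terms in $B_2$. The first vanishes unless $s\ge\kappa$, so by \eqref{dParam} it is at most $CM/(|g|\sqrt\kappa)$. The second is at most $C$ and vanishes unless $s\le2\kappa$. The third vanishes unless $\kappa\le s\le2\kappa$. There, by \eqref{ds}, \eqref{Mbound} and \eqref{Close}, it is at most
$$\frac C\kappa\cdot\frac{\sqrt\kappa}{|g|}\,\big(M+|g|\sqrt\kappa\big)=C\Big(\frac{M}{|g|\sqrt\kappa}+1\Big).$$
Altogether,
\begin{equation}\label{dxi}
|\nabla\xi|\le C\Big(\frac{M}{|g|\sqrt\kappa}+\mathbf 1_{\{s\le2\kappa\}}\Big)\quad\text{in }B_2.
\end{equation}

Take a smooth $\eta:\R\to[0,1]$ with $\eta=1$ on $(-\infty,r^2+\delta/2]$, $\eta=0$ on $[r^2+\delta,\infty)$ and $|\eta'|\le3/\delta$. The function $\varphi:=\eta(|\xi|)$ is smooth in $B_2$. It equals $1$ on $B_r$ and vanishes where $|\zeta|\ge r^2+3\delta/2$. As $r^2+3\delta/2<(r+\delta)^2$, it has compact support in $B_{r+\delta}$. Testing \eqref{JLid} against $\varphi$ and using \eqref{dxi}, we get
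\begin{align*}
F(r)\le-\Real\int_{B_2}wJ_\alpha\varphi_\ba&\le\frac C\delta\int_{B_{r+\delta}}w|g|M\,|\nabla\xi|\\
&\le\frac C{\delta\sqrt\kappa}\bigg(F(r+\delta)+\int_\Omega w\sqrt\kappa\,|g|M\bigg).
\end{align*}
It remains to use $\sqrt\kappa\,|g|M\le\kappa|g|^2+M^2$.
\end{proof}

On $\Omega$, both $w$ and $\Real g=s$ are bounded in terms of $\kappa$. One more integration by parts takes care of $\Imag g=-f_0$.

\begin{lemma}\label{Lem4}
We have
$$\kappa\int_\Omega w|g|^2\le C\big(F(r+2\delta)+\kappa^{n+2}\big).$$
\end{lemma}

\begin{proof}
Since $ws^2\le(2\kappa)^{n+1}$ on $\Omega$, it suffices to prove the inequality with $f_0^2$ in place of $|g|^2$. Let $S:=\kappa+s$. Choose $\psi\in C^\infty_c(B_{r+2\delta})$ with $0\le\psi\le1$, $\psi=1$ on $B_{r+\delta}$ and $|\partial\psi|\le C/\delta\le C\sqrt\kappa$. The real part of \eqref{Eqf} gives
$$n\int s\psi^2=2\Real\int\psi f_\alpha\psi_\ba\le C\sqrt\kappa\,\Big(\int s\psi^2\Big)^{1/2},$$
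and so
\begin{equation}\label{Cacc}
\int S\psi^2\le C\kappa.
\end{equation}

Consider $V_\alpha:=wS^{-n}f_0f_\alpha$. The quantity $w_\ba f_\alpha$ is real, $\Imag f_{\alpha\ba}=nf_0$, and $f_{0\ba}=i(\overline{G_\alpha}-\bar gf_\ba)$. With \eqref{ds}, these facts give
\begin{align*}
w^{-1}S^{n+1}\Imag\,(V_\alpha)_\ba={}&n\big(S-|\partial f|^2\big)f_0^2-Ss|\partial f|^2\\
&+S\Real\big(\overline{G_\alpha}f_\alpha\big)-nf_0\Imag\big(\overline{(D_\alpha+E_\alpha)}f_\alpha\big).
\end{align*}
Now $S-|\partial f|^2\ge\kappa$. By \eqref{Mbound}, Young's inequality and $S\ge\kappa$, the right-hand side is at least
$$\kappa f_0^2-S^3-C\sqrt S\,M\big(S+|f_0|\big)\ge\tfrac12\kappa f_0^2-CS^3-C\kappa^{-1}SM^2.$$
On the other hand, integration by parts gives
\begin{align*}
\int\psi^4\Imag\,(V_\alpha)_\ba&\le C\int wS^{-n-1}\sqrt\kappa\,|f_0|\,S^{3/2}\psi^3\\
&\le\int wS^{-n-1}\big(\tfrac14\kappa f_0^2\psi^4+CS^3\psi^2\big).
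\end{align*}
We compare the two estimates, and then use $w\le S^{n-1}$, $S\ge\kappa$ and \eqref{Cacc}:
\begin{align*}
\kappa\int wS^{-n-1}f_0^2\psi^4&\le C\int w\big(S^{2-n}+\kappa^{-1}S^{-n}M^2\big)\psi^2\\
&\le C\big(\kappa+\kappa^{-n-1}F(r+2\delta)\big).
\end{align*}
On $\Omega$ we have $\psi=1$ and $S\le3\kappa$, so multiplying by $(3\kappa)^{n+1}$ finishes the proof.
\end{proof}

The two theorems now follow quickly.

\begin{proof}[Proof of Theorem~\ref{Th2}]
Suppose first that $R=1$, and let
$$N:=\sup_{1\le r<2}(2-r)^{2n+4}F(r)\le F(2)<\infty.$$
Given $r\in[1,2)$ and $K\ge10$, apply Lemmas~\ref{Lem3} and~\ref{Lem4} with $\delta=(2-r)/4$ and $\kappa=K^2\delta^{-2}$. This gives
$$F(r)\le\frac CK\Big(F(r+2\delta)+(K/\delta)^{2n+4}\Big).$$
Multiply by $(2-r)^{2n+4}$ and note that $2-(r+2\delta)=(2-r)/2$. Taking the supremum over $r$, we obtain
$$N\le\frac CK\Big(2^{2n+4}N+(4K)^{2n+4}\Big).$$
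For $K=K(n)$ large enough, the first term on the right is at most $N/2$. Therefore $F(1)\le N\le C$.

For general $R$, apply this to the solution $u_R(z,t):=R^nu(Rz,R^2t)$. Under this rescaling $w$ is multiplied by $R^{2n-2}$ and $M^2$ by $R^6$, while $|B_R|=R^{2n+2}|B_1|$. Hence
\[
R^2\int_{B_R}A_u=\int_{B_1}A_{u_R}\le C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th1}]
Letting $R\to\infty$ in Theorem~\ref{Th2} gives $M\equiv0$. By \eqref{dParam}, the functions $\mu$ and $\lambda$ are annihilated by every $Z_\beta$ and $Z_\bb$, and hence also by $\partial_t=\frac i2[Z_1,Z_{\bar1}]$. They are therefore constant, and Lemma~\ref{Lem2} says that $u$ is the bubble \eqref{Bubble} with these parameters.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CGS} L.~A. Caffarelli, B. Gidas and J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. \textbf{42} (1989), 271--297.

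\bibitem{CLMR} G. Catino, Y.~Y. Li, D.~D. Monticelli and A. Roncoroni, \emph{A Liouville theorem in the Heisenberg group}, J. Eur. Math. Soc. (2025), doi:10.4171/JEMS/1705.

\bibitem{Ep} C.~L. Epstein, \emph{Envelopes of horospheres and Weingarten surfaces in hyperbolic 3-space}, preprint, Princeton University, 1984.

\bibitem{FV} J. Flynn and J. V\'etois, \emph{Liouville-type results for the CR Yamabe equation in the Heisenberg group}, arXiv:2310.14048.

\bibitem{GG} M. Giaquinta and E. Giusti, \emph{On the regularity of the minima of variational integrals}, Acta Math. \textbf{148} (1982), 31--46.

\bibitem{JL} D. Jerison and J.~M. Lee, \emph{Extremals for the Sobolev inequality on the Heisenberg group and the CR Yamabe problem}, J. Amer. Math. Soc. \textbf{1} (1988), 1--13.

\bibitem{Li} Jungang Li, \emph{Classification of positive entire solutions of the CR Yamabe equation on the Heisenberg group}, arXiv:2608.10642.

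\bibitem{LLM} Jiahuan Li, Yilu Liu and Xi-Nan Ma, manuscript, 2026, as reported in~\cite{Li}.

\bibitem{Liu} Congwen Liu, \emph{CR Yamabe equation on the Heisenberg group via the method of moving spheres}, arXiv:2512.22458.

\bibitem{MO} X.-N. Ma and Q. Ou, \emph{A Liouville theorem for a class semilinear elliptic equations on the Heisenberg group}, Adv. Math. \textbf{413} (2023), 108851.

\bibitem{Ob} M. Obata, \emph{The conjectures on conformal transformations of Riemannian manifolds}, J. Differential Geom. \textbf{6} (1971), 247--258.

\end{thebibliography}

\end{document}
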